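# Exact solitons and critical couplings in the Davydov model with distance-dependent exciton hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The continuum Davydov equations with distance-dependent hopping are solved for travelling solitons at every velocity, with no term neglected. At rest, a normalized soliton exists if and only if $|\chi_2|\,|\chi_1-\chi_2|^3\le C(WJ_0)^2$, where $C\simeq0.315$ for dilatation and $C\simeq3.96$ for compression. Both types therefore have a critical coupling, at which a stable and an unstable soliton merge while still smooth. For regular moving solitons we obtain necessary and sufficient conditions for existence and for spectral stability. The threshold lies far beyond peptide parameters. On the discrete chain, a stable set of localized ground states exists whenever $\chi_1\ne\chi_2$.

## I. Introduction

In Davydov's picture of energy transport in proteins [1,2], an exciton deforms a molecular chain and is trapped by the deformation. Let $a_n$ be the exciton amplitude on site $n$, with $\sum|a_n|^2=1$, and let $\rho_n=u_{n+1}-u_n$ be the elongation of a bond. For classical displacements the energy is, up to a constant,

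$$H=\sum_n\Big[\frac{p_n^2}{2M}+\frac W2\rho_n^2+\chi_1(\rho_n+\rho_{n-1})|a_n|^2-2(J_0+\chi_2\rho_n)\,{\rm Re}\,\bar a_na_{n+1}\Big].\tag{1.1}$$

Here $M$ is the mass of a unit, $W$ the elastic modulus and $J_0>0$ the hopping energy. The constants $\chi_1$ and $\chi_2$ describe how the site energy and the hopping depend on distance. We assume $\chi_2<0$, as for a dipole interaction, and $\chi_1\ne\chi_2$.

Bartnik, Tuszyński and Sept [3] derived the continuum limit of (1.1). They integrated it after discarding a gradient term in the force on the chain. They concluded that dilatational solitons sharpen and disappear at a critical coupling, estimated as $\chi_2\simeq-1.34$ pN, and that compressional solitons meet no such limit. The discarded term is small for weak solitons, but near the critical coupling it is comparable to the term retained.

Distance-dependent hopping has also been treated in Ref. [4] and, for static lattice polarons, in Ref. [5]. Luo and Piette [6] solved a continuum Davydov equation with a gradient correction but constant hopping, and found no threshold. For $\chi_2=0$ the continuum equations form the Zakharov system, whose solitons are known to be stable [7]. Scalar equations with intensity-dependent dispersion are studied in Ref. [8]. We know of no solution of the complete equations of Ref. [3].

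We give that solution in Secs. III and IV. Section V imposes the normalization and finds the exact critical couplings, and Sec. VI decides spectral stability. Section VII returns to the discrete chain.

## II. The continuum Hamiltonian

We measure length in units of the lattice spacing $d$ and time in units of $\hbar/J_0$, and define

$$\gamma=\frac{2(\chi_1-\chi_2)}{\chi_2},\qquad \lambda=\frac{\chi_2^2}{WJ_0},\qquad c=\frac{\hbar}{J_0}\sqrt{\frac WM}.\tag{2.1}$$

Thus $c$ is the sound velocity. (The symbol $\gamma$ has a different meaning in Ref. [3].) Our fields are $\psi=\sqrt\lambda\,a$, the relative change of hopping $y=\chi_2\rho/J_0$, and a rescaled momentum density $p$. The chain is compressed where $y>0$.

With $J\equiv1+y$, the effective Hamiltonian of Ref. [3] becomes, up to a constant and a positive factor,

$$E=\int dx\,\Big[\tfrac12p^2+\tfrac12y^2+\gamma y|\psi|^2+J|\psi_x|^2\Big].\tag{2.2}$$

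Its equations of motion are

$$i\psi_t=\gamma y\psi-(J\psi_x)_x,\qquad y_t=c\,p_x,\qquad p_t=c\,\big(y+\gamma|\psi|^2+|\psi_x|^2\big)_x .\tag{2.3}$$

These are Eqs. (3.6) and (3.8) of Ref. [3], and $|\psi_x|^2$ is the term subsequently dropped there. Besides $E$, they conserve

$$N=\int|\psi|^2dx,\qquad P=\int\Big({\rm Im}\,\bar\psi\psi_x-\frac{py}{c}\Big)dx.$$

A state with one exciton has $N=\lambda$, and we call it normalized.

## III. Reducing the equations of motion

By a soliton we mean a solution

$$\psi=e^{i\sigma t}\phi(x-vt),\qquad y=y(x-vt),\qquad p=-vy/c,$$

with $\phi\in C^2$ complex and not identically zero, $y\in C^1$, and $\phi,\phi',y\to0$ at both infinities. Put $k=v/2$ and $K=1-v^2/c^2$. Then (2.3) becomes

$$(J\phi')'=(\sigma+\gamma y)\phi+2ik\phi',\tag{3.1}$$

$$Ky=-\gamma|\phi|^2-|\phi'|^2.\tag{3.2}$$

There are two first integrals,

$$J\,{\rm Im}\,\bar\phi\phi'=k|\phi|^2,\tag{3.3}$$

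$$J|\phi'|^2=(\sigma+\gamma y)|\phi|^2+\tfrac12Ky^2.\tag{3.4}$$

The first is the integrated imaginary part of $\bar\phi$ times (3.1). For the second, (3.1) shows that $J|\phi'|^2-(\sigma+\gamma y)|\phi|^2$ has derivative $-y'(|\phi'|^2+\gamma|\phi|^2)=Kyy'$.

Suppose first that $K<0$, so that $k\ne0$. At a zero of $J$, (3.3) would give $\phi=0$, and (3.4) would then give $K=0$. Hence $J>0$, and (3.1), (3.3) and (3.4) yield

$$\big(J\,{\rm Re}\,\bar\phi\phi'\big)'=2J\,|\phi'-ik\phi/J|^2-\tfrac12Ky^2\ge0 .$$

The bracket on the left vanishes at both infinities. This forces $y=0$ and $\phi'=ik\phi$, which is incompatible with decay.

If $K=0$, then $|\phi'|^2=-\gamma|\phi|^2$, so $\phi$ has no zero by Gronwall's inequality. Equation (3.4) makes $y$ constant, hence zero. Then (3.1) has constant coefficients and no solution decaying on both sides. Thus *there are no sonic or supersonic solitons*.

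From now on $K>0$, and we write $\nu=|\phi|^2/K$. Eliminating $|\phi'|^2$ between (3.2) and (3.4) gives

$$\tfrac32y^2+(1+2\gamma\nu)y+(\sigma+\gamma)\nu=0.\tag{3.5}$$

Define

$$\Lambda\equiv1+3y+2\gamma\nu=J-2|\phi'|^2/K.\tag{3.6}$$

By (3.5),

$$\Lambda^2=D(\nu)\equiv1-2(\gamma+3\sigma)\nu+4\gamma^2\nu^2.\tag{3.7}$$

We call a soliton *regular* if $\Lambda>0$ everywhere. This is the Legendre condition for (3.1) and (3.2): it says that $J|\phi'|^2+\frac12Ky^2$ has a positive definite Hessian in $(\phi',y)$. We shall see that it can fail at no more than one frequency for each velocity, and never at rest.

Let $\nu_1$ be the first positive zero of $D$, with $\nu_1=\infty$ if there is none. On $[0,\nu_1)$ define

$$Y=\tfrac13\big(\sqrt D-1-2\gamma\nu\big),\qquad r=-\gamma-\frac Y\nu,\qquad Z=(1+Y)\Big(\sigma+\gamma Y+\frac{Y^2}{2\nu}\Big).\tag{3.8}$$

These functions are analytic, with $Y=-(\sigma+\gamma)\nu+O(\nu^2)$ and $r(0)=Z(0)=\sigma$. Setting $y=Y$, we find from (3.5) that

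$$Z=J^2r,\qquad J=\Lambda+2\nu r,\qquad \sigma=r\big(1+\tfrac32y\big)-\tfrac12\gamma y.\tag{3.9}$$

Equation (3.5) also states that the cubic defining $Z$ is stationary with respect to $Y$. Consequently

$$Z_\nu=-\frac{JY^2}{2\nu^2},\qquad Z_\sigma=J,\qquad Y_\sigma=-\frac\nu\Lambda .\tag{3.10}$$

## IV. Solving the profile equations

Consider any soliton. Since $\Lambda\to1$ at infinity, there is a maximal half-line $(-\infty,x_1)$ on which $\Lambda>0$. On it $J>0$, $\nu<\nu_1$ and $y=Y(\nu)$.

The function $\phi$ has no zero on this half-line. At a zero we would have $y=0$, and so $\phi'=0$ by (3.2). Uniqueness for (3.1) would then give $\phi\equiv0$ and $x_1=\infty$.

By (3.3) we may therefore write $J\phi'/\phi=-w+ik$ with $w$ real. Since $|\phi'/\phi|^2=r$ by (3.2), the profile equations reduce to

$$w^2+k^2=Z(\nu),\qquad \nu'=-\frac{2w\nu}{J},\qquad w'=\frac{Y^2}{2\nu}.\tag{4.1}$$

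The function $w$ is nondecreasing, and it is negative somewhere because $\nu$ grows from zero. It follows that $\sigma>k^2$ and $w(-\infty)=-\kappa$, where $\kappa\equiv\sqrt{\sigma-k^2}$.

If the soliton is regular, $\nu$ has a maximum, and there $w=0$. So $Z$ must reach the value $k^2$ at a first point $\nu_0<\nu_1$.

Conversely, suppose that $\sigma>k^2$ and that such a $\nu_0$ exists. On $[0,\nu_0]$, (3.9) gives $r\ge0$ and $J>0$. Also $\sigma+\gamma\ne0$, since otherwise $Y\equiv0$ and $Z\equiv\sigma$. Then $Y/\nu\ne0$ by (3.5), and hence $Z_\nu<0$. The first equation of (4.1) now defines $\nu$ as an analytic function of $w\in[-\kappa,\kappa]$, and

$$x=\int_0^w\frac{2\nu}{Y^2}\,dw,\qquad \phi=\sqrt{K\nu}\,\exp\Big(ik\int_0^x\frac{dx}{J}\Big),\qquad y=Y(\nu)\tag{4.2}$$

solves (4.1), and therefore (3.1) and (3.2). The first integrand has simple poles at $w=\pm\kappa$. Thus (4.2) is a regular soliton with an even, single-humped modulus decaying as $e^{-\kappa|x|}$.

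Any soliton with these $\sigma$ and $v$ has $\nu\le\nu_0$ on its half-line, because $Z<k^2$ just beyond $\nu_0$. It therefore has $x_1=\infty$ and equals (4.2) up to a translation and a phase.

It remains to decide when $\nu_0$ exists. For $\sigma>0$, the polynomial $D$ has a positive zero exactly when

$$\sigma\ge\sigma_c\equiv\max(\gamma/3,\,-\gamma).$$

By (3.8) and (3.9), $r$ can vanish only at $\nu=2\sigma/\gamma^2$. If $\sigma<\sigma_c$, it does vanish there, since $\sqrt D=1-2\sigma/\gamma$ at that point. In this case $\nu_0$ exists, and $\nu_0\le2\sigma/\gamma^2$.

If $\sigma\ge\sigma_c$, then $\nu_1\le1/(2|\gamma|)<2\sigma/\gamma^2$. So $r$ and $J$ are positive on $[0,\nu_1]$, and $Z$ is nonincreasing there. Putting $\Lambda=0$ in (3.6), (3.7) and (3.9) gives its final value $Z_1$ in parametric form:

$$Z_1=\frac{4(1-\gamma\nu_1)^3}{27\nu_1},\qquad \sigma=\frac{1-2\gamma\nu_1+4\gamma^2\nu_1^2}{6\nu_1}.\tag{4.3}$$

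In this case $\nu_0$ exists exactly when $Z_1<k^2$. As $\nu_1$ decreases from $1/(2|\gamma|)$ to zero, $\sigma$ increases strictly from $\sigma_c$ to infinity. At the same time $Z_1$ increases strictly from $Z_c\equiv\max(\gamma/27,-\gamma)$ to infinity.

Define $\sigma_*(k)=\sigma_c$ for $k^2\le Z_c$, and otherwise let $\sigma_*$ be the solution of $Z_1=k^2$. We have shown that *a regular soliton exists if and only if*

$$|v|<c,\qquad k^2<\sigma<\sigma_*(k),\tag{4.4}$$

*and that it is then the only soliton with these parameters.* The frequency interval is empty only for $k^2=-\gamma$. On this interval $\sigma+\gamma$ has the sign of $k^2+\gamma$. The soliton is therefore dilatational for $k^2+\gamma>0$ and compressional for $k^2+\gamma<0$.

Next suppose that a soliton is not regular. Then $x_1<\infty$, $\nu(x_1)=\nu_1$ and $\sigma\ge\sigma_*\ge\sigma_c$. If $\sigma>\sigma_c$, the zero $\nu_1$ is simple, and differentiating (3.7) gives $\nu'(x_1)=0$. Then $w(x_1)=0$ and $Z_1=k^2$. Whether $\sigma>\sigma_c$ or $\sigma=\sigma_c$, we obtain $\sigma=\sigma_*$.

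For $k=0$ this leaves only $\sigma=\sigma_c$. Here $D=(1-2|\gamma|\nu)^2$, and $\nu'(x_1)>0$ because $Z_1>0$. Since $\Lambda\in C^1$, we must have $\Lambda=1-2|\gamma|\nu$ beyond $x_1$ as well, which gives $|\phi'|^2=\sigma_c|\phi|^2$. Now $J$ vanishes for at most one value of $\nu$. Equation (3.3) and the continuity of $\nu'$ then give $\nu'=2\sqrt{\sigma_c}\,\nu$ for all $x$, contradicting decay. Hence *an irregular soliton is possible only for $v\ne0$ and $\sigma=\sigma_*(k)$*. We do not consider such solutions further.

At rest the solution is elementary. With $q=-|\phi|'/|\phi|\in(-\kappa,\kappa)$ we have $r=q^2$. Equations (3.8), (3.9) and $\nu'=-2q\nu$ give

$$|\phi|^2=\frac{2(\sigma-q^2)}{(\gamma-3q^2)(\gamma+q^2)},\qquad y=-\frac{2(\sigma-q^2)}{\gamma-3q^2},\tag{4.5}$$

$$x=\int_0^q\Big[\frac1{\sigma-q^2}+\frac1{\gamma+q^2}-\frac3{\gamma-3q^2}\Big]dq .\tag{4.6}$$

For $\sigma\ll|\gamma|$ this reduces to $q=\kappa\tanh\kappa x$, the Davydov soliton.

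## V. Analysis of solutions

### A. The critical coupling

The frequency is fixed by the condition $N=\lambda$. By (4.1), $N=K\mathcal N$, where

$$\mathcal N(\sigma,k)=4\int_0^\kappa\frac{dw}{(\gamma+r)^2}=\int_0^{\nu_0}\frac{J\,d\nu}{w},\qquad w=\sqrt{Z-k^2}.\tag{5.1}$$

Let $\delta=|\gamma+k^2|>0$, and recall that $r=(w^2+k^2)/J^2$. In a dilatational soliton $J\le1$, so $\gamma+r\ge\delta$. In a compressional one $J\ge1$, so $|\gamma+r|\ge\delta-w^2$. In both cases $\mathcal N\to0$ as $\sigma\to k^2$.

In the compressional case we also have $\nu_0\le2/|\gamma|\le2/\delta$ and $J\le1+|\gamma|\nu_0\le3$. There we use the first form of (5.1) for $w^2<\delta/2$ and the second for the remainder. The resulting bounds are

$$\mathcal N\le4\kappa\,\delta^{-2}\quad\text{(dilatation)},\qquad \mathcal N\le20\,\delta^{-3/2}\quad\text{(compression)}.\tag{5.2}$$

At fixed $Z$, the relations (3.9) give

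$$d\sigma=-\frac{(\gamma+r)\Lambda}{2J}\,dy=\frac{(\gamma+r)\Lambda}{4r}\,dr.\tag{5.3}$$

Differentiating (5.1), we obtain

$$\mathcal N_\sigma=\frac{2}{\kappa(\gamma+\sigma)^2}-32\int_0^\kappa\frac{r\,dw}{(\gamma+r)^4\Lambda}.\tag{5.4}$$

We claim that $\mathcal N_\sigma\to-\infty$ as $\sigma\to\sigma_*$. In the dilatational case the first term of (5.4) stays bounded, and the subtracted term equals

$$8\int_0^{\nu_0}\frac{Jr\,d\nu}{(\gamma+r)^2\,\Lambda w}.$$

At $\sigma=\sigma_*$ we have $\Lambda w=O(\nu_1-\nu)$. Indeed, either $D$ has a double zero, or both $\Lambda^2$ and $w^2$ are $O(\nu_1-\nu)$. Since $Jr>0$ at $\nu_1$, the limiting integral diverges, and Fatou's lemma proves the claim.

In the compressional case $\sigma_*=|\gamma|$. Fix $\nu_2$ slightly above $1/(2|\gamma|)$, so that $Y$ and $w$ have positive limits at $\nu_2$. Use the second form of (5.1) for $\nu<\nu_2$ and the first for $\nu>\nu_2$. Differentiating with the help of (3.10) and (5.3), and dropping negative terms, we get

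$$\mathcal N_\sigma\le\frac{2J\nu^2}{wY^2}\bigg|_{\nu_2}-\frac1\kappa\int_0^{\nu_2}\frac{\nu\,d\nu}{\Lambda}.$$

Since $\Lambda\to\big|1-2|\gamma|\nu\big|$, the integral diverges, and the claim follows again.

Thus $\mathcal N$ attains its maximum $\mathcal N_*(k)$ strictly inside the interval (4.4). We conclude that, for $k^2\ne-\gamma$, *a normalized regular soliton of velocity $v$ exists if and only if*

$$\frac{\chi_2^2}{WJ_0}\le\Big(1-\frac{v^2}{c^2}\Big)\mathcal N_*(v/2).\tag{5.5}$$

The threshold is finite for compression as well as dilatation, and the soliton at threshold is smooth.

By (5.2), $\mathcal N_*$ is bounded near $k=c/2$ unless $c^2=-4\gamma$. Apart from this coincidence, normalized regular solitons therefore have a limiting speed strictly below that of sound.

### B. The number of solitons for $\gamma>0$

For $\chi_1<\chi_2$ the solitons can be counted at every velocity. Write (5.4) as

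$$\mathcal N_\sigma=\frac{2(1-\Theta)}{\kappa(\gamma+\sigma)^2},$$

and put

$$w=\kappa\tau,\qquad s=-y,\qquad h=2\nu r=\frac{2sr}{\gamma+r}.$$

For $0<\tau<1$ we have $0<h<2s$ and $\Lambda=1-s-h>0$. From (3.9),

$$\gamma+\sigma=(\gamma+r)\big(1+\tfrac s2-h\big),\qquad (1-\tau^2)\kappa^2=\sigma-Z=\tfrac s2(\gamma+r)(1-h).$$

Substitution in (5.4) gives

$$\Theta=\int_0^1\frac{G(s,h)}{1-\tau^2}\,d\tau,\qquad G=\frac{4h(1-h)(1+s/2-h)^2}{1-s-h}.\tag{5.6}$$

We show first that $s$ and $h$ increase with $\sigma$ at fixed $\tau$. We have

$$Z=\tau^2\sigma+(1-\tau^2)k^2,\qquad \sigma=ZA+\tfrac12\gamma s,\qquad A\equiv\frac{1-3s/2}{(1-s)^2}.$$

With (5.3), these imply

$$\frac{(\gamma+r)\Lambda}{2J}\,\frac{ds}{d\sigma}=1-\tau^2A.$$

The right side is positive, because $\tau^2\sigma\le Z$ and $ZA<\sigma$. So $s$ increases, and with it $r=Z/(1-s)^2$ and $h$.

Next, $G$ plainly increases with $s$. Its logarithmic derivative with respect to $h$ is

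$$\frac1h-\frac1{1-h}-\frac2{1+s/2-h}+\frac1{1-s-h}.$$

This expression also increases with $s$. It therefore exceeds its value at $s=h/2$, which is

$$\frac{(9h-4)^2(13-12h)+8-6h}{27\,h(1-h)(2-3h)(4-3h)}.$$

That value is positive, since $h<2/3$.

Hence $\Theta$ is strictly increasing, and $\mathcal N_\sigma$ changes sign exactly once. Let $\mathcal N_e<\mathcal N_*$ be the limit of $\mathcal N$ at $\sigma_*$. *For $\gamma>0$ and any subsonic velocity, there is one normalized regular soliton if $\lambda/K\le\mathcal N_e$, and there are two if $\mathcal N_e<\lambda/K<\mathcal N_*$. The two merge at $\lambda/K=\mathcal N_*$, and none exists beyond.*

### C. Solitons at rest

For $v=0$, Eq. (4.5) gives

$$\mathcal N=-\int_0^\kappa\frac{d\nu}{dq}\,\frac{dq}{q}=\frac1\gamma\int_0^\kappa\Big[\frac{\gamma+\sigma}{(\gamma+q^2)^2}+\frac{3(\gamma-3\sigma)}{(\gamma-3q^2)^2}\Big]dq=\frac{F_\pm(b)}{|\gamma|^{3/2}}.$$

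Here $b=\sqrt{\sigma/|\gamma|}$, the subscript is the sign of $\gamma$, and

$$F_+=2b+\tfrac12(1+b^2)\arctan b+\tfrac{\sqrt3}2(1-3b^2)\,{\rm artanh}(\sqrt3\,b),\qquad 0<b<1/\sqrt3,\tag{5.7}$$

$$F_-=2b+\tfrac12(1-b^2)\,{\rm artanh}\,b+\tfrac{\sqrt3}2(1+3b^2)\arctan(\sqrt3\,b),\qquad 0<b<1.\tag{5.8}$$

Differentiation yields

$$\Big(\frac{F_\pm'}{b}\Big)'=-\frac{4}{b^2(1\pm b^2)(1\mp3b^2)}<0.$$

Each function thus has a single critical point $b_\pm$, its maximum. At rest the count of Sec. V B therefore holds for both signs of $\gamma$. The maxima are determined by

$$\frac4{b_+}+\arctan b_+=3\sqrt3\,{\rm artanh}(\sqrt3\,b_+),\qquad \frac4{b_-}+3\sqrt3\arctan(\sqrt3\,b_-)={\rm artanh}\,b_- .$$

Restoring units, we find that *a normalized soliton at rest exists if and only if*

$$|\chi_2|\,|\chi_1-\chi_2|^3\le C_\pm(WJ_0)^2,\qquad C_\pm=\tfrac18F_\pm(b_\pm)^2.\tag{5.9}$$

For dilatation, $b_+\simeq0.528$, $F_+(b_+)\simeq1.587$ and $C_+\simeq0.315$. The family ends at the lower value $F_+=2/\sqrt3+\pi/9\simeq1.504$.

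For compression the maximum lies very near the end of the family, at $1-b_-\simeq2e^{-8-2\sqrt3\pi}\approx10^{-8}$. Hence $C_-\simeq\frac12(1+\pi/\sqrt3)^2\simeq3.96$.

At $v=0$, the critical relation (5.2) of Ref. [3] reads $\sigma=\gamma/3$ in our notation. It thus locates the end of the dilatational family correctly. The largest norm is reached earlier, however, and it is this maximum that sets the critical coupling.

### D. Peptide chains

Reference [3] uses $W=40$ N/m, $J_0=1.55\times10^{-22}$ J and $M=5.7\times10^{-25}$ kg. These give $WJ_0=6200\ {\rm pN}^2$ and $c\simeq5.70$.

For $\chi_1<\chi_2<0$, the left side of (5.9) is at most $27\chi_1^4/256$. A dilatational soliton at rest therefore exists for every such $\chi_2$ as long as $|\chi_1|\le103$ pN. This covers all the negative estimates of $\chi_1$ quoted in Ref. [3].

Moving solitons can be treated by a simple bound. For $\sigma<\gamma/3$, Eq. (3.9) gives

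$$(\sigma-r)\big(1+\tfrac32y\big)=\tfrac12y(3\sigma-\gamma)>0.$$

The second factor on the left is positive in the tails and cannot vanish, so $r<\sigma$. Letting $\sigma\to\gamma/3$ in (5.1), we obtain

$$\mathcal N_*\ge\tfrac94\,\gamma^{-2}\sqrt{\gamma/3-k^2}\qquad(k^2<\gamma/3).$$

For $\chi_1=-34$ pN and $\chi_2=-1.34$ pN we have $\gamma\simeq48.7$ and $\lambda\gamma^2\simeq0.69$. Condition (5.5) then holds for all $|v|\le0.94\,c$. The complete normalized problem thus has no threshold near $-1.34$ pN for slow solitons.

## VI. Stability of solutions

Write $U=(\psi,y,p)$ and let $X=H^1\times L^2\times L^2$, regarded as a real Hilbert space. Equations (2.3) take the form $U_t=\mathcal JE'(U)$, where

$$\mathcal J(f_1,f_2,f_3)=\big(-\tfrac i2f_1,\;c\,\partial_xf_3,\;c\,\partial_xf_2\big)$$

is anti-self-dual and injective. In the frame of a regular soliton, small perturbations obey $V_t=\mathcal{JL}V$. Here $\mathcal L$ is the Hessian of $E+\sigma N-vP$, a bounded symmetric form on $X$. We call the soliton spectrally stable if $\mathcal{JL}$ has no eigenvalue with positive real part. Following the general method of Ref. [9], we first count the negative directions of $\mathcal L$.

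For $V=(\beta,\eta,\mu)$, the form $Q=\frac12\langle\mathcal LV,V\rangle$ is

$$Q=\int\Big[\tfrac12\big(\mu+\tfrac vc\eta\big)^2+\tfrac K2\eta^2+2\eta\,{\rm Re}(\gamma\bar\phi\beta+\bar\phi'\beta')+J|\beta'|^2-2k\,{\rm Im}\,\bar\beta\beta'+(\sigma+\gamma y)|\beta|^2\Big]dx.$$

Write $\phi=Re^{i\theta}$, $\alpha=\theta'=k/J$ and $\beta=e^{i\theta}(\xi+i\zeta)$. The last three terms become $\langle\xi,L_0\xi\rangle+\langle\zeta,L_0\zeta\rangle$, where

$$L_0=-\partial_xJ\partial_x+\sigma+\gamma y-k^2/J .$$

By (3.1), $L_0R=0$, so $\langle\zeta,L_0\zeta\rangle=\int JR^2[(\zeta/R)']^2dx$. The coupling term is $2\eta B\xi+2\eta\alpha R^2(\zeta/R)'$, with $B\xi=R'\xi'+(\gamma+\alpha^2)R\xi$. Completing squares gives

$$Q=\tfrac12\int\big(\tilde\mu^2+K_1\tilde\eta^2\big)dx+\langle\tilde\zeta,L_0\tilde\zeta\rangle+Q_1(\xi),\tag{6.1}$$

where

$$K_1=K-\frac{2\alpha^2R^2}{J}=\frac{K\Lambda+2R'^2}{J}>0,\qquad Q_1=\langle\xi,L_0\xi\rangle-\int\frac{2(B\xi)^2}{K_1}\,dx,$$

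$$\tilde\mu=\mu+\frac vc\eta,\qquad\tilde\eta=\eta+\frac{2B\xi}{K_1},\qquad\tilde\zeta=\zeta+R\int_0^x\frac{\alpha\eta}{J}\,dx .$$

This change of variables is triangular. Since $R$ and $R'$ decay exponentially, it is bounded on $X$ and has a bounded inverse.

The form $Q_1$ belongs to a Sturm–Liouville operator with leading coefficient $K\Lambda/K_1>0$. Both this operator and $L_0$ have essential spectrum $[\kappa^2,\infty)$. The operator $L_0$ is nonnegative, with kernel spanned by $R$. Translation invariance and (6.1) place $R'$ in the kernel of $Q_1$. As $R'$ has exactly one zero, $Q_1$ has exactly one negative eigenvalue.

Therefore $\mathcal L$ has one negative direction and a two-dimensional kernel, and it is uniformly positive on a closed complement of these. The kernel is spanned by the symmetry modes $\mathcal JN'$ and $\mathcal JP'$.

We now use the index theorem of Lin and Zeng [10]. Let $\mathcal J$ be anti-self-dual, and let $\mathcal L$ be bounded and symmetric. Suppose that $\mathcal L$ has a finite-dimensional kernel and $n^-<\infty$ negative directions, and is uniformly positive on a closed complement of these. Then

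$$n_r+2n_c+2n_i+n_0=n^-.$$

Here $n_r$ counts the positive eigenvalues of $\mathcal{JL}$ and $n_c$ those in the open first quadrant. The number $n_i$ counts the nonpositive directions of $\mathcal L$ on the generalized eigenspaces of eigenvalues on the positive imaginary axis. The number $n_0$ counts those on the generalized kernel, modulo $\ker\mathcal L$. In our case $n^-=1$, so $n_c=0$ and $n_r=1-n_0$.

To find $n_0$, evaluate $E+\sigma N-vP$ on the soliton. By (3.3), (3.4) and (4.1), its density is $2JR'^2=-Kw\nu'$. Its value is therefore

$$S(\sigma,v)=2K\int_0^\kappa\nu\,dw,\qquad\text{with}\quad S_\sigma=N,\quad S_v=-P.\tag{6.2}$$

By (4.2) the soliton depends smoothly on $(\sigma,v)$ in $X$. For $\Psi=m_1U_\sigma+m_2U_v$, differentiating the profile equations gives

$$\mathcal L\Psi=-m_1N'+m_2P',\qquad\langle\mathcal L\Psi,\Psi\rangle=-m^TS''m.$$

For $m\ne0$ the vector $\Psi$ lies in the generalized kernel but not in $\ker\mathcal L$. If the matrix $S''$ is not negative definite, it follows that $n_0=1$ and $n_r=0$.

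Suppose instead that $S''$ is negative definite. Since $\mathcal J$ is injective, the kernel of $(\mathcal{JL})^2$ is spanned by $\ker\mathcal L$ and the vectors $\Psi$. There is no longer Jordan chain. For if $\mathcal{JL}V=\Psi$ modulo $\ker\mathcal L$, then

$$\langle\mathcal L\Psi,\Psi\rangle=\langle\mathcal L\Psi,\mathcal{JL}V\rangle=-\langle\mathcal LV,\mathcal{JL}\Psi\rangle=0,$$

and so $m=0$. Hence $n_0=0$ and $n_r=1$.

Thus *a regular soliton is spectrally unstable if and only if $S''$ is negative definite, and it then has exactly one growing mode.*

The smallest root $\sigma$ of $K\mathcal N=\lambda$ has $S_{\sigma\sigma}=N_\sigma\ge0$. *Whenever (5.5) holds, there is therefore a spectrally stable normalized soliton.*

At rest, $S_{\sigma v}=0$ by symmetry, and (6.2) gives

$$S_{vv}=-\frac{2S}{c^2}+\int_0^\kappa\frac{dw}{Z_\nu}<0.$$

A soliton at rest is consequently stable for $b\le b_\pm$ and unstable for $b>b_\pm$. In particular, the profiles near the endpoint $\sigma=\gamma/3$ are all unstable.

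## VII. The discrete chain

At the threshold (5.9) the decay length is $d/(b_\pm\sqrt{|\gamma|})$, which spans many sites only if $|\gamma|\ll1$. We therefore examine (1.1) directly, by the compactness method of Ref. [11]. Let

$$g_n=\chi_1\big(|a_n|^2+|a_{n+1}|^2\big)-2\chi_2\,{\rm Re}\,\bar a_na_{n+1},\qquad \Gamma(a)=\frac1{2W}\sum_ng_n^2.$$

For normalized $a$,

$$H+2J_0=\sum_n\Big[\frac{p_n^2}{2M}+\frac W2\Big(\rho_n+\frac{g_n}W\Big)^2\Big]+\mathcal E(a),\qquad \mathcal E=J_0\sum_n|a_{n+1}-a_n|^2-\Gamma .\tag{7.1}$$

Let $e_0$ be the infimum of $\mathcal E$ on the unit sphere of $\ell^2$. It is finite. The trial state $a_n\propto e^{-\epsilon|n|}$ gives $\mathcal E=-(\chi_1-\chi_2)^2\epsilon/W+O(\epsilon^2)$, so $e_0<0$. By homogeneity, any $f$ with $\|f\|^2=m\in(0,1]$ satisfies

$$\mathcal E(f)\ge me_0+(m^{-1}-1)\,\Gamma(f).\tag{7.2}$$

Take a minimizing sequence $a^j$. Then $\Gamma(a^j)\ge|e_0|+o(1)$, while $\Gamma(a^j)\le{\rm const}\cdot\sup_n|a^j_n|^2$. After translations, a subsequence therefore converges weakly to some $a$ with $\|a\|^2=m>0$.

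The differences $a^j-a$ are bounded in $\ell^2$ and tend to zero at each site. All mixed terms in $\mathcal E$ thus vanish in the limit, and

$$\mathcal E(a^j)=\mathcal E(a)+\mathcal E(a^j-a)+o(1),\qquad\|a^j-a\|^2\to1-m.$$

Applying (7.2) to $a^j-a$ gives $\mathcal E(a)\le me_0<0$, so $\Gamma(a)>0$. Applying it to $a$ then forces $m=1$. The convergence is therefore strong, and $a$ is a minimizer.

Together with $\rho_n=-g_n/W$ and $p_n=0$, this minimizer is a stationary state. Measured from the bottom of the free band, its exciton eigenvalue is $e_0-\Gamma(a)<0$. This lies outside the essential spectrum $[0,4J_0]$, so $a$ decays exponentially by the Combes–Thomas estimate [12].

Finally, the equations for $(a,\rho,p)$ are polynomial on $\ell^2$ and conserve $H$ and $\|a\|$. By (7.1) their solutions are bounded and exist for all times. Suppose that normalized initial data approach the set of ground states. The corresponding solutions, taken at arbitrary times, then form a minimizing sequence for $H$. By (7.1) and the compactness just proved, they approach that set too.

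Hence *for all $\chi_1\ne\chi_2$ the chain has exponentially localized ground states, and the set of these states is stable under the full nonlinear dynamics.*

## VIII. Conclusion

The travelling-wave equations of the Davydov model with distance-dependent hopping reduce to a single quadrature when all their terms are kept. This changes the picture of Ref. [3] in three ways. Compressional solitons also have a critical coupling, with a constant in (5.9) about 12.6 times the dilatational one. At rest, the soliton disappears by merging with an unstable partner before any cusp can form. For slow solitons in peptide chains the threshold is remote, and the ground state of the discrete chain has none.

Three questions remain open. We have not counted the moving solitons for $\chi_1>\chi_2$, although the existence and stability criteria cover them. We have not classified the irregular solutions that may occur at $\sigma=\sigma_*$. In the continuum we have decided spectral stability only; nonlinear stability would also require a theory of the initial value problem for (2.3).
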